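\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Rm{\operatorname{Rm}}
\newcommand\scal{\operatorname{scal}}
\newcommand\inj{\operatorname{inj}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Id{\operatorname{Id}}
\newcommand\cR{\mathcal R}
\newcommand\cM{\mathcal M}
\newcommand\cB{\mathcal B}
\newcommand\fc{\mathfrak c}
\newcommand\bbR{\mathbb R}

\begin{document}
\title{Eta invariants and lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheeger and Gromov bounded the eta invariant of a closed $(4k-1)$-manifold by
a multiple of its volume, given a two-sided curvature bound and a lower bound
on the injectivity radius. We show that a lower Ricci bound can replace the
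two-sided bound in dimension three, and in no higher dimension. We also find
the critical H\"older exponent at which a bound on the metric controls the eta
invariant. It is
\[
2-\frac1{2k},\qquad 2-\frac1{2k-1},\qquad 2-\frac1k
\]
under a lower bound on the scalar curvature, the Ricci curvature and the
curvature operator respectively. For sectional curvature the exponent is
$2-1/k$ in dimensions $3$ and $7$. From dimension $11$ on it lies strictly
between the last two values.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension
$n=4k-1$ and let $\eta(g)$ be the eta invariant of its signature operator
\cite{APS}. Although $\eta(g)$ is not the integral of a local expression,
Cheeger and Gromov \cite{CG} proved that
\begin{equation}
|\eta(g)|\le C(n)\Vol(M,g)
\label{CG}
\end{equation}
whenever $|\sec(g)|\le1$ and $\inj(g)\ge1$. This estimate and its analogue on
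coverings underlie their theory of the signature of open manifolds; see also
\cite{Ram}. Explicit bounds for hyperbolic three-manifolds are given in
\cite{LL}, and linear bounds for the associated $\rho$-invariants in
\cite{Cha}, \cite{CL}.

Much of the theory of bounded geometry needs only a lower bound on the Ricci
curvature. Anderson and Cheeger \cite{AC} showed that the conditions
\begin{equation}
\Ric(g)\ge-(n-1),\qquad \inj(g)\ge1
\label{AC}
\end{equation}
control the metric in $W^{1,p}$, for every finite $p$, and allow only finitely
many diffeomorphism types of bounded volume. For recent developments see
\cite{Gw}, \cite{HZ}. Our first aim is to decide whether \eqref{CG} holds on
this class. The answer depends on the dimension.

\begin{theorem}\label{T1}
\textup{(a)} If $n=3$, then \eqref{CG} holds for all metrics satisfying
\eqref{AC}.

\textup{(b)} Let $n\ge7$ and let $g_0$ be any metric on $M$, with
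$\Ric(g_0)>\kappa$. There is $i_0>0$ such that, for every $c\in\bbR$, $g_0$ is
a $C^1$ limit of smooth metrics with
\[
\Ric(g)>\kappa,\qquad\inj(g)\ge i_0,\qquad\eta(g)=c.
\]
If $n\ge11$ the same is true with the curvature operator in place of the Ricci
curvature.
\end{theorem}

Since $\eta$ is scale invariant, for $n\ge7$ no function of the volume bounds
it on the class \eqref{AC}, even on a fixed manifold.

The second aim is to find how much regularity is needed in addition to a lower
curvature bound. Let $\fc$ stand for one of $\scal$, $\Ric$, $\sec$ or the
curvature operator $\Rm$. Fix a reference metric $\bar g$ and consider the set
of smooth metrics
\[
\cM(\fc,s,\Lambda)=\{g;\ g\ge\Lambda^{-1}\bar g,\ \|g\|_{C^s}\le\Lambda,\
\fc(g)\ge-\Lambda\}.
\]
Define numbers $e_-\le e_+$ by
\begin{equation}
\begin{array}{c|ccccc}
\fc&\scal&\Ric&\Rm&\sec,\ k\le2&\sec,\ k\ge3\\ \hline
e_+&2k&2k-1&k&k&(6k-4)/4\\
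e_-&2k&2k-1&k&k&(6k-5)/4.
\end{array}
\label{table}
\end{equation}

\begin{theorem}\label{T2}
\textup{(a)} If $s>2-1/e_+$, then for each $\Lambda$ there are $C,\gamma>0$
with
\[
|\eta(g)-\eta(g')|\le C\|g-g'\|_{C^0}^{\gamma}\quad\text{for all }
g,g'\in\cM(\fc,s,\Lambda).
\]

\textup{(b)} If $s<2-1/e_-$, $\fc(g_0)>\kappa$ and $c\in\bbR$, then $g_0$ is a
$C^s$ limit of smooth metrics with $\fc(g)>\kappa$ and $\eta(g)=c$.
\end{theorem}

Above the critical exponent $\eta$ therefore extends by continuity to the
non-smooth metrics in the closure of $\cM(\fc,s,\Lambda)$, while below it every
level set of $\eta$ is dense. In dimension $7$ the exponents are $7/4$ for
scalar, $5/3$ for Ricci and $3/2$ for sectional curvature. For $k\ge3$ the four
conditions have four different exponents, since
$k<(6k-5)/4<(6k-4)/4<2k-1$.

Hilsum \cite{Hil} has defined eta invariants on Lipschitz manifolds by
operator-theoretic means, but we know of no earlier treatment of either of the
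two questions above. Three points are not decided here: the behaviour exactly
at the critical exponents, the gap in the last column of \eqref{table}, and
Theorem~\ref{T1}(b) for sectional curvature or the curvature operator when
$n=7$.

Both theorems are proved through the transgression of the $L$-form. The
examples in dimension $n\ge7$ are made in two steps. Rapid oscillations,
confined to thin slabs, change $\eta$ by a large amount. A conformal factor,
which does not affect $\eta$, then moves enough positive curvature into the
slabs to restore the lower bound. For the estimates we compare mollifications
on successive scales, a device familiar from \cite{CET}. The main step is to
dominate the curvature by the Hessian of a convex function. The idea of testing
a positive tensor against a solution of the Monge--Amp\`ere equation is taken
from Serre \cite{Se}.

In \S\ref{Trans} the transgression formula is recalled. The oscillating metrics
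are introduced in \S\ref{Osc} and corrected in \S\ref{Conf}. Dimension three
needs a different construction, which is given in \S\ref{Crease}. The estimates
are in \S\ref{Reg} and \S\ref{Dom}, and Theorem~\ref{T2} is deduced in
\S\ref{PT2}. Harmonic charts on three-manifolds are examined in \S\ref{Harm}
and Theorem~\ref{T1} is proved in \S\ref{PT1}.

\section{Transgression}\label{Trans}

Let $P$ be the invariant polynomial of degree $2k$ on $\mathfrak{gl}(n,\bbR)$
given by the Hirzebruch polynomial $L_k$, and denote its polarization by the
same letter. For two metrics let $a=\nabla^1-\nabla^0$ be the difference of the
Levi-Civita connections and $\Omega_0$, $\Omega_1$ their curvature forms. The
signature theorem of \cite{APS}, applied to a cylinder, gives
\begin{equation}
\begin{gathered}
\eta(g_1)-\eta(g_0)=\int_MT,\qquad
T=2k\int_0^1P(a,\Omega_t,\dots,\Omega_t)\,dt,\\
\Omega_t=(1-t)\Omega_0+t\Omega_1-t(1-t)\,a\wedge a.
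\end{gathered}
\label{T}
\end{equation}
In particular $\eta$ extends continuously to $C^2$ metrics. It is a conformal
invariant \cite{APS}, \cite{CS}.

Suppose that a skew matrix has non-zero entries only in one column, $v$, and
the corresponding row. Its only non-trivial Pontryagin polynomial is
$p_1=|v|^2/4\pi^2$, so on such matrices
\begin{equation}
P=c_k|v|^{2k},\qquad c_k\ne0,
\label{ranktwo}
\end{equation}
because no even Taylor coefficient of $x/\tanh x$ vanishes.

Curvature tensors will be written with lower indices and regarded as quadratic
forms on bivectors. In local coordinates
\begin{equation}
\begin{gathered}
R(g)=\cR(g)+Q(g,\partial g),\\
\cR(h)_{ijkl}=\tfrac12(\partial_j\partial_kh_{il}+\partial_i\partial_lh_{jk}
-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}),
\end{gathered}
\label{lin}
\end{equation}
where $Q$ is smooth in $g$ and quadratic in $\partial g$. The operator $\cR$
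commutes with convolution. Up to errors $O(\|h\|_{C^1})$ it also commutes with
fixed changes of coordinates and with multiplication by fixed cut-off
functions. As a matrix of $2$-forms,
\begin{equation}
\cR(h)=d\lambda(h),\qquad
\lambda(h)_{ab}=\tfrac12(\partial_bh_{ac}-\partial_ah_{bc})\,dx^c.
\label{lambda}
\end{equation}

\section{Oscillating metrics}\label{Osc}

Let $q=1$, or let $q=2$ and $k\ge2$. Write the coordinates on the cube
$(0,1)^n$ as $(\tau,\zeta)\in\bbR^q\times\bbR^{n-q}$.

\begin{lemma}\label{alpha}
There are smooth functions $\tilde\alpha_1,\dots,\tilde\alpha_{2k}$ with
compact support in the cube such that, for
$\alpha=\sum_j\alpha_j\,d\zeta_j$ with
$\alpha_j=\partial_{\tau_1}\tilde\alpha_j$, the integral
$I(\alpha)=\int\alpha\wedge(d\alpha)^{2k-1}$ is non-zero and has prescribed
sign.
\end{lemma}

\begin{proof}
Let $\zeta'=(\zeta_1,\dots,\zeta_{2k})$ and let $t$ denote the other $2k-1$
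coordinates. Take a map $v(t)$, with small compact support, of degree $\pm1$
onto a sphere through the origin of $\bbR^{2k}$, and a bump function
$\psi(\zeta')$. For $\alpha'=\psi\sum v_j\,d\zeta_j$,
\[
\alpha'\wedge(d\alpha')^{2k-1}
=\pm(2k-1)!\,\psi^{2k}\,v^*\omega\wedge d\zeta',
\]
where $\omega$ is the contraction of the volume form with the radial vector
field and the sign depends only on $k$ and $q$. The integral of $\omega$ over
the sphere is $2k$ times the enclosed volume. So $I(\alpha')\ne0$, with either
sign available. Let $\alpha$ be the difference of $\alpha'$ and a disjoint
translate of it in $\tau_1$. Then $I(\alpha)=2I(\alpha')$, and the coefficients
of $\alpha$ have compactly supported primitives in $\tau_1$.
\end{proof}

Take a chart $U$ with coordinates $x=(y,z)\in\bbR^q\times\bbR^{n-q}$ in which
$g_0$ is the identity matrix at the origin. We use parameters $K$ and
$\sigma$, depending on $r\to0$, with
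\begin{equation}
Kr\to0,\qquad \sigma\to0,\qquad K\sigma\to\infty,\qquad \ell=r/\sigma.
\label{par}
\end{equation}
A \emph{box} is the image of the cube under $y=y_0+r\tau$, $z=z_0+\ell\zeta$.
Let $*$ denote the index of $z_1$ if $q=1$ and of $y_2$ if $q=2$. On each of a
family of disjoint boxes in $U$, of total volume $V$, define a symmetric tensor
by its components in the coordinates $x$:
\begin{equation}
h_{*z_j}=h_{z_j*}=2Kr^2\,\tilde\alpha_j(\tau,\zeta),\qquad1\le j\le2k.
\label{h}
\end{equation}
The other components are zero, and $h=0$ outside the boxes. Since
$\partial^jh=O(Kr^{2-j})$,
\begin{equation}
\|h\|_{C^s}=O(Kr^{2-s}),\qquad 0\le s\le2.
\label{hnorm}
\end{equation}

\begin{proposition}\label{bump}
If $U$ is small enough, then for small $r$ the difference
$\eta(g_0+h)-\eta(g_0)$ has the sign of $c_kI(\alpha)$ and absolute value
comparable to $VK^{2k}r\,\sigma^{2k-1-q}$. The same $U$ serves for all non-zero
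multiples of $\alpha$.
\end{proposition}

\begin{proof}
Put $g=g_0+h$. In the coordinates $x$, the terms in \eqref{T} are
\[
a=g^{-1}\big(\lambda(h)+\tfrac12dh\big)+O(|h|),\qquad
\Omega_t=t\,g^{-1}d\lambda(h)+O(1).
\]
Pull the forms back to the cube, leaving the matrix indices alone, and put
$E=Kr\ell$. The terms of $\lambda(h)$ containing a $y$-derivative and a
differential $dz$ give $E\Theta$, with $\Theta$ independent of $r$. The other
terms of $\lambda(h)$, and $dh$, are $O(\sigma E)$ in $C^1$. The error in $a$
is $O(rE)$, and a bounded $2$-form becomes $O(\ell^2)=O(E/K\sigma)$. Hence
\[
a=E\big(g^{-1}\Theta+o(1)\big),\qquad
\Omega_t=E\big(t\,g^{-1}d\Theta+o(1)\big).
\]

The skew matrix $\Theta$ has entries only in the column and row of $y_1$. Call
the entries of this column $\theta_i$. If $q=2$ the only non-zero one is
$\alpha$. If $q=1$ they are $\alpha$ and the forms $\alpha_j\,d\zeta_1$,
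$j\ge2$. In both cases $\sum\theta_i\wedge d\theta_i=\alpha\wedge d\alpha$, so
by \eqref{ranktwo}
\[
P(\Theta,d\Theta,\dots,d\Theta)=c_k\,\alpha\wedge(d\alpha)^{2k-1}.
\]
Each box thus contributes
$E^{2k}\big(c_kI(\alpha)+O(\sup_U|g_0-\Id|)+o(1)\big)$ to \eqref{T}. The first
two terms in the bracket are homogeneous of degree $2k$ in $\alpha$. Finally,
the number of boxes is $V/(r^q\ell^{n-q})$.
\end{proof}

\section{Conformal correction}\label{Conf}

\begin{proposition}\label{flex}
Theorem~\ref{T2}\textup{(b)} holds whenever $e_->1$.
\end{proposition}

\begin{proof}
We may assume $s>1$. Fix $\theta$ with $1/e_-<\theta<2-s$ and put
$K=r^{-\theta}$. By \eqref{hnorm}, $h\to0$ in $C^s$. Choose the remaining
parameters as follows, $V$ being specified up to constant factors:
\[
\begin{array}{c|cccc}
\fc&q&\sigma&V&VK^{2k}r\sigma^{2k-1-q}\\ \hline
\scal&1&1/\log K&1&rK^{2k}(\log K)^{2-2k}\\
\Ric&1&1/\log K&K^{-1}&rK^{2k-1}(\log K)^{2-2k}\\
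\Rm;\ \sec,\ k=2&1&K^{-1/2}&K^{-1}&rK^{k}\\
\sec,\ k\ge3&2&K^{-1/4}&K^{-2}&rK^{(6k-5)/4}.
\end{array}
\]
Then \eqref{par} holds and the last column tends to infinity. By
Proposition~\ref{bump}, with the appropriate sign in Lemma~\ref{alpha}, for
each small $r$ there is $t\in[0,1]$ such that $G=g_0+th$ has $\eta(G)=c$. It
remains to place the boxes, and to find $u\to0$ in $C^s$, so that
$g=e^{-2u}G$ has $\fc(g)>\kappa$.

For scalar curvature the boxes may be placed in any way. By \eqref{lin},
$\scal(G)=\scal(g_0)+\operatorname{div}_GX+o(1)$ for a vector field $X$ which
tends to zero in $C^{s-1}$. Let $u$ be the solution with mean zero of
$2(n-1)\operatorname{div}_G\nabla u=-\operatorname{div}_GX$. By the Schauder
estimate in divergence form, $u\to0$ in $C^s$. Moreover
\[
\scal(g)=e^{2u}\big(\scal(G)+2(n-1)\operatorname{div}_G\nabla u
-(n-1)(n-2)|du|^2\big)\longrightarrow\scal(g_0).
\]

In the other cases fix a small $\delta>0$ and multiply $\tilde\alpha$ by
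$\delta$. Constants $C$ will not depend on $\delta$. Take
$\psi\in C_c^\infty(-1,2)$ with $\psi\ge0$, $\psi\ge1$ on $[0,1]$ and
$\int\psi=2$. Put $p=2Kr/\delta$ and let $\varphi$ be the $p$-periodic function
with mean zero such that
\begin{equation}
\varphi''(y)=K\sum_{j\in\mathbb Z}\psi\Big(\frac{y-jp}{r}\Big)-\delta.
\label{phi}
\end{equation}
Then $\|\varphi\|_{C^1}=O(Kr)$ and $\varphi''=O(K)$, so
$\|\varphi\|_{C^s}=O(Kr^{2-s})$. Set $u=\chi\sum_{i\le q}\varphi(y_i)$, where
$\chi\in C_c^\infty(U;[0,1])$ equals $1$ on a small cube. Fill with boxes the
part of this cube where every $y_i$ lies in $p\mathbb Z+[0,r]$. Their total
volume is comparable to $K^{-q}$, as required.

Since $h$ and $u$ tend to zero in $C^1$, \eqref{lin} and the formula for a
conformal change give, for a unit bivector $\xi$,
\begin{equation}
R(g)(\xi)=R(g_0)(\xi)+e^{-2u}\Big(\chi\sum_i\varphi''(y_i)\,
|\iota_{dy_i}\xi|_G^2+t\cR(h)(\xi)\Big)+o(1).
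\label{Rg}
\end{equation}
So $R(g)\ge R(g_0)+e^{-2u}S-C\delta$ for small $r$, where $S=0$ outside the
boxes and on them
\[
S(\xi)=K\sum_i|\iota_{dy_i}\xi|_G^2+t\cR(h)(\xi).
\]
Write $\xi=\xi_0+\xi_1+\xi_2$ according to the number of $z$-indices. For small
$U$ the first term of $S$ is at least $\frac12K(|\xi_0|^2+|\xi_1|^2)$.

The Ricci contraction of this first term, for $q=1$, is
$K\big((n-2)dy^2+|dy|^2G\big)$. It dominates that of $\cR(h)=O(\delta K)$,
so $\Ric(g)\ge\Ric(g_0)-C\delta$.

In the third row of the table, a component of $\cR(h)$ with $j$ indices of type
$z$ is $O(\delta K\sigma^{j-2})$, for $j=2,3,4$. Thus
$|\cR(h)(\xi)|\le C\delta(K|\xi_1|^2+|\xi_2|^2)$, and $S\ge-C\delta$ as a
quadratic form.

In the last row such a component is $O(\delta K\sigma^{j-1})$ for $j=1,2,3$ and
vanishes for $j=0,4$. Therefore
\[
|\cR(h)(\xi)|\le C\delta\big(K|\xi_0|^2+K|\xi_1|^2+K|\xi_0||\xi_2|
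+K^{1/2}|\xi_1||\xi_2|\big).
\]
If $\xi$ is decomposable, then $2\xi_0\wedge\xi_2+\xi_1\wedge\xi_1=0$, so
$|\xi_0||\xi_2|\le C|\xi_1|^2$. Hence $S\ge-C\delta$ on decomposable unit
bivectors. In each case $\fc(g)>\kappa$ once $\delta$, and then $r$, are small.
\end{proof}

\section{Creases in dimension three}\label{Crease}

When $n=3$ the perturbation must be large in $C^1$. We make a convex crease
along a surface and smooth it, in the manner of Perelman \cite{Pe}, but we let
the principal directions turn inside the smoothing layer.

\begin{proposition}\label{crease}
Let $n=3$, $s<1$ and $c\in\bbR$. For any metric $g_0$ and any $\varepsilon>0$
there is a smooth metric $g$ with $\|g-g_0\|_{C^s}<\varepsilon$,
$R(g)\ge R(g_0)-\varepsilon$ and $\eta(g)=c$.
\end{proposition}

\begin{proof}
Take normal coordinates at a point along eigenvectors of the Ricci tensor, and
let $\iota$ be the reflection in one coordinate. It preserves the curvature
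tensor at the origin, so $\iota^*g_0-g_0=O(|x|^3)$. After a $C^2$-small change
of $g_0$ we may therefore assume that $\iota$ is an isometry near the origin.
In Fermi coordinates $(y,z)$ about its fixed surface $\Sigma$ we have
$g_0=dy^2+\gamma_y$, with $\gamma_y$ even in $y$. All changes below are
compactly supported in this chart.

First put $g_1=g_0-2\delta\chi\,y\,\gamma_0$, where $\chi\ge0$ is a cut-off
equal to $1$ near the origin. Then $\|g_1-g_0\|_{C^2}\le C\delta$, and the
second fundamental form $-\frac12\partial_yg_1$ of $\Sigma$ is
$\delta\chi\gamma_0$.

Next we corrugate $\Sigma$. We may assume $|dz_1|\le1$. Let $f$ be a smooth
periodic function with $f''\ge-\delta/2$, and put
$F=w^2\chi_1(z)f(z_1/w)$. Here $0\le\chi_1\le1$ is a cut-off, equal to $1$ near
the origin and supported where $\chi=1$. Let $\Psi(y,z)$ be the normal
exponential map, for $g_1$, of the graph $y=F(z)$. It is a smooth function of
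$(y,z,F,dF)$, equal to $(y,z)$ when $F=dF=0$ and independent of $dF$ when
$y=0$. So $\Psi-\Id=Fa_0+y\,dF\cdot a_1$, with $a_0$, $a_1$ smooth functions of
the same variables. With a cut-off $\psi$ equal to $1$ on $[0,1]$ and $0$ on
$[2,\infty)$, it follows that
\[
\Phi=\Id+\psi(y/w)(\Psi-\Id)\quad\text{satisfies}\quad
\partial^j(\Phi-\Id)=O(w^{2-j}),\quad j\le2,
\]
the constants depending on $f$. On $y\ge0$ set $g_2=\Phi^*g_1$. As $w\to0$,
$g_2\to g_1$ in $C^s$ and $R(g_2)=\Phi^*R(g_1)\to R(g_1)$ uniformly. For
$0\le y\le w$, the Gauss lemma gives
\[
g_2=dy^2+\tilde\gamma-2yA+y^2q(y,z),\qquad
A=\delta\chi\gamma_0+\chi_1f''(z_1/w)\,dz_1^2+O(w).
\]
The error in $A$ vanishes off the support of $\chi_1$, so $A\ge0$ for small
$w$. Let $\kappa_1\ge\kappa_2$ be the eigenvalues of $A$. Then
\begin{equation}
\liminf_{w\to0}\int_\Sigma(\kappa_1-\kappa_2)\sqrt{\kappa_1\kappa_2}
\ \ge\ C^{-1}\delta^{1/2}\operatorname{mean}\big((f''_+)^{3/2}\big).
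\label{large}
\end{equation}
The only constraints on $f''$ are its lower bound and its vanishing mean, so
the right side can be made arbitrarily large.

Extend $g_2$ to $y\le0$ by reflection. Let $0\le\chi_2\le1$ be a cut-off
supported in $\{\kappa_1>\kappa_2>0\}$, let $e^1,e^2$ be an oriented
orthonormal eigencoframe of $A$ there, and put
\[
E=\chi_2\sqrt{\kappa_1\kappa_2}\,(e^1\otimes e^2+e^2\otimes e^1).
\]
This is a well-defined smooth tensor and $-A\le E\le A$. Choose a smooth even
function $\mu$, equal to $|\tau|$ for $|\tau|\ge1$, with $\mu''>0$ on $(-1,1)$.
Choose $\nu\in C_c^\infty(-1,1)$ with $|\nu''|\le\mu''/2$ and
$\int\mu''\nu'\ne0$. For $|t|\le1$ and $r<w$, replace $g_2$ in the layer
$|y|\le r$ by
\[
g^t=dy^2+\tilde\gamma-2r\big(\mu(\tau)A+t\nu(\tau)E\big)+y^2q(|y|,z),\qquad
\tau=y/r.
\]
The result is a $C^2$ metric. The difference $g^t-g_2$ is $O(r)$ and uniformly
Lipschitz, so it tends to zero in $C^s$.

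Put $b=\mu'A+t\nu'E$; up to $O(r)$ this is the second fundamental form of the
level sets of $y$. Let $R^\pm$ be the one-sided limits of $R(g_2)$ on $\Sigma$.
Both are at least $R(g_0)-C\delta$. By the Riccati, Codazzi and Gauss
equations, in the splitting
$\Lambda^2=(\partial_y\wedge T\Sigma)\oplus\Lambda^2T\Sigma$,
\[
R(g^t)=\frac{1+\mu'}2R^++\frac{1-\mu'}2R^-+
\begin{pmatrix}r^{-1}\partial_\tau b+b^2-A^2&\pm t\nu'd^\nabla E\\
\pm t\nu'd^\nabla E&\det A-\det b\end{pmatrix}+O(r).
\]
Now $\partial_\tau b\ge\frac12\mu''A\ge0$. Hence $-A\le b\le A$ and
$\det b\le\det A$. The negative part of the least eigenvalue of the matrix
decreases as $r\downarrow0$, and we claim that it tends to zero at each
$(\tau,z,t)$. If $|\tau|<1$ and $z$ is in the support of $\chi_2$, this is
because the upper left block tends to $+\infty$. Elsewhere the terms in $E$
vanish, and that block is $r^{-1}\mu''A-(1-\mu'^2)A^2$, which is non-negative
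for small $r$. By Dini's theorem the convergence is uniform. Thus
$R(g^t)\ge R(g_0)-C\delta$ for small $r$.

The metric $g^0$ is $\iota$-invariant and $\iota$ reverses orientation, so
$\eta(g^0)=\eta(g_0)$ by \eqref{T}. Apply \eqref{T} to $g^0$ and $g^t$. The
form $a$ is bounded and supported in the layer, so up to $O(r)$ only the part
of the curvature of order $r^{-1}$ contributes. For $g^t$ this lies in the row
and column of $y$, with entries $\pm r^{-1}dy\wedge\partial_\tau b_i$, where
$b_i=b(e_i,\cdot)$. The corresponding entries of $a$ are $\pm t\nu'E_i+O(r)$.
Since $E_i\wedge E_i=0$, \eqref{ranktwo} gives
\begin{align*}
\eta(g^t)-\eta(g_0)
&=c't\int\mu''\nu'\,d\tau\int_\Sigma\sum_iA_i\wedge E_i+O(r)\\
&=c''t\int_\Sigma\chi_2\,(\kappa_1-\kappa_2)\sqrt{\kappa_1\kappa_2}+O(r),
\end{align*}
where $c''\ne0$ depends only on $\mu$ and $\nu$.

Choose $\delta$, $f$, $w$, $\chi_2$ and $r$ in this order. By \eqref{large} we
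can arrange that $c$ lies strictly between $\eta(g^{-1})$ and $\eta(g^1)$.
Approximate the path $g^t$ in $C^2$ by a path of smooth metrics and apply the
intermediate value theorem.
\end{proof}

\section{Regularization}\label{Reg}

Let $g\in\cM(\fc,s,\Lambda)$ with $1<s<2$. In this section and the next two,
implied constants are independent of $g$ and $r$. Fix a finite atlas, a
partition of unity $\chi_i$ and an even, non-negative, compactly supported
mollifier $\phi_r$. Set
\[
g_r=\sum_i(\chi_ig)*\phi_r,\qquad K=r^{s-2},\qquad m=2k-1.
\]
Then
\begin{equation}
|\partial^j(g_r-g)|\lesssim Kr^{2-j}\quad(j=0,1),\qquad
|\partial^jg_r|\lesssim Kr^{2-j}\quad(j=2,3).
\label{moll}
\end{equation}

\begin{lemma}\label{keep}
If $\fc$ is $\Ric$, $\sec$ or $\Rm$, then $\fc(g_r)\ge-C$ for small $r$.
\end{lemma}

\begin{proof}
In the $i$th chart $\cR(\chi_ig)=\chi_iR(g)+O(1)$. A lower bound on all unit
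bivectors, or on decomposable ones, is preserved by convolution. Summing over
$i$ and using \eqref{lin} proves the cases $\Rm$ and $\sec$.

In the Ricci case the contraction $\tr_g\cR(\chi_ig)$ is bounded below. For
Lipschitz $f$ and bounded $v$, an integration by parts shows that
$f\,(\partial v*\phi_r)-(f\partial v)*\phi_r$ is bounded. So
$\tr_g\cR((\chi_ig)*\phi_r)$ is also bounded below. Replacing $\tr_g$ by
$\tr_{g_r}$ makes an error $O(K^2r^2)=O(1)$.
\end{proof}

For a curvature tensor $S$ in a chart, consider the $2$-forms
$S^{ab}=S(\cdot,\cdot,e_a,e_b)$ and put
\[
[S]=\max_{0\le j\le m}\ \max_{a_i,b_i}
|S^{a_1b_1}\wedge\dots\wedge S^{a_jb_j}|,
\]
the empty product being $1$. Adding a bounded tensor to $S$ changes $[S]$ by at
most a bounded factor. Apply \eqref{T} to $g_r$ and $g_{r/2}$. By
\eqref{moll}, $a=O(Kr)$ and $\Omega_t=g_r^{-1}R_t+O(1)$, where
$R_t=(1-t)R(g_r)+tR(g_{r/2})$. Therefore
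\begin{equation}
|\eta(g_r)-\eta(g_{r/2})|\lesssim Kr\,\sup_t\int_M[R_t].
\label{step}
\end{equation}

\begin{proposition}\label{wedge}
For every $\varepsilon>0$, $\int_M[R_t]\lesssim K^{e_+-1+\varepsilon}$.
\end{proposition}

\begin{proof}[Proof for $\scal$, for $\Ric$, and for $k=1$]
For scalar curvature the trivial bound $[R_t]\lesssim K^m$ suffices.

In the Ricci case $\int\scal(g_r)$ is bounded, by \eqref{lin} and an
integration by parts. With Lemma~\ref{keep} this gives
$\|\Ric(g_r)\|_{L^1}\lesssim1$, and so $\int|\Ric(g_r)|^m\lesssim K^{m-1}$. If
$k=1$ the Ricci tensor determines the curvature, and the claim follows for
$\Ric$, $\sec$ and $\Rm$ together.

Let $k\ge2$. The metrics $g_r$ are bounded in $C^s$, so they have harmonic
charts of uniform size in which they are bounded in $C^s$ \cite{DK}. In these
charts $g_r^{ab}\partial_a\partial_b(g_r)_{ij}=-2\Ric(g_r)_{ij}+O(1)$. As
$m>1$, the interior $L^m$ estimate gives $\int|R(g_r)|^m\lesssim K^{m-1}$.
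Finally $[R_t]\lesssim1+|R_t|^m$.
\end{proof}

\section{Domination by a Hessian}\label{Dom}

It remains to prove Proposition~\ref{wedge} for $\sec$ and $\Rm$ when $k\ge2$.
Work in a coordinate cube, put $h=\chi((1-t)g_r+tg_{r/2})$ for a cut-off
$\chi$, and regard $h$ as a tensor on the torus $\bbR^n/\mathbb Z^n$. By
Lemma~\ref{keep} we can add a fixed multiple of the constant tensor of
curvature $1$ so that
\begin{equation}
S=\cR(h)+\text{const}
\label{S}
\end{equation}
has non-negative sectional curvature. In the case $\Rm$ we can make $S$
non-negative as a quadratic form. We have $|S|\lesssim K$, and $R_t=S+O(1)$
where $\chi=1$. So it is enough to estimate $\int[S]$.

For a positive matrix $B$, write $|\cdot|_B$ for the norms defined by $B$ as a
metric, and set $\scal_BS=B^{ik}B^{jl}S_{ijkl}$. Scalar curvature is a multiple
of the average sectional curvature, and the sectional curvatures determine the
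tensor. So for tensors with non-negative sectional curvature
\begin{equation}
|S|_B\le C(n)\scal_BS.
\label{cone}
\end{equation}
For such tensors $\scal_BS$ does not increase when $B$ increases.

Let $\cB_N$ be the set of matrix functions $B=N\Id+D^2\varphi$, with $\varphi$
smooth and periodic, such that $B\ge\Id$. The minors of a Hessian have the same
means as those of its average, and the cofactors
\[
C^{ijkl}=(B^{ik}B^{jl}-B^{il}B^{jk})\det B
\]
are divergence free in each index. Integrating by parts in \eqref{S},
\begin{equation}
\int\det B=N^n,\qquad\int\scal_BS\,\det B\le C_N\qquad(B\in\cB_N).
\label{null}
\end{equation}
The Bianchi identity gives a second inequality of the same kind.

\begin{lemma}\label{bianchi}
For $B\in\cB_N$, $\int|S^{ab}|_B^2\det B\le C_NK^{3/2}|\log r|^2$.
\end{lemma}

\begin{proof}
Let $u,v,w$ be $B$-unit vectors; their Euclidean lengths are at most $1$. Pull
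$S$ back to $\bbR^4$ by the map sending the standard basis to $u,v,w,\mu e_b$,
and apply \eqref{cone}. This gives
$\mu|S(u,v,w,e_b)|\lesssim\scal_BS+\mu^2K$ for all $\mu>0$. Hence
\begin{equation}
|S(\cdot,\cdot,\cdot,e_b)|_B\lesssim K^{1/2}(\scal_BS)^{1/2}.
\label{three}
\end{equation}

For dyadic $\rho\le1/2$ let $h_\rho=h*(\phi_\rho-\phi_{2\rho})$ and
$\omega_\rho=\cR(h_\rho)^{ab}$. By \eqref{moll},
$|\omega_\rho|\lesssim K\rho/r$. So up to a bounded form, $S^{ab}$ is the sum
of the $O(|\log r|)$ forms $\omega_\rho$ with $\rho\ge r/K$. By \eqref{lambda},
$\omega_\rho=d\lambda_\rho$ with
$|\lambda_\rho|_B\le|\lambda_\rho|\lesssim K\rho$. Since $C^{ijkl}$ is
divergence free, an integration by parts gives
\[
\int|\omega_\rho|_B^2\det B\lesssim
K\rho\int|\partial\omega_\rho|_B\det B.
\]

The identity
$\partial_lS_{ijab}=-\partial_aS_{ijbl}-\partial_bS_{ijla}$ expresses
$\partial\omega_\rho$ through convolutions of $S(\cdot,\cdot,\cdot,e_a)$ and
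$S(\cdot,\cdot,\cdot,e_b)$ with first derivatives of
$\phi_\rho-\phi_{2\rho}$. Apply \eqref{three}, with $B$ frozen at the point of
evaluation, and then the Cauchy--Schwarz inequality. The result is
\[
|\partial\omega_\rho|_B\lesssim\rho^{-1}K^{1/2}(\scal_B\bar S)^{1/2},
\]
where $\bar S$ is the average of $S$ over balls of radius $C\rho$. This tensor
is again of the form \eqref{S}, so \eqref{null} applies to it. Thus
$\int|\omega_\rho|_B^2\det B\le C_NK^{3/2}$, and we sum over $\rho$.
\end{proof}

Next these integral bounds are converted into pointwise ones. We use the
following fact. For a smooth positive periodic function $f$ of mean $1$ there
is a smooth periodic $\varphi$ with $\Id+D^2\varphi>0$ and
$\det(\Id+D^2\varphi)=f$. This is Yau's theorem \cite{Yau} on a flat complex
torus, for data independent of the imaginary parts of the coordinates; by
uniqueness the solution is independent of them too.

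\begin{lemma}\label{dominate}
For each $\varepsilon>0$ there is $N$, depending only on $\varepsilon$ and $n$,
and $B\in\cB_N$ such that
\[
|S|_B\lesssim K^\varepsilon,\qquad|S^{ab}|_B\lesssim K^{3/4+\varepsilon}
\]
outside a set of measure $O(K^{-m})$.
\end{lemma}

\begin{proof}
Put
\[
F(B)=1+\scal_BS+K^{-3/2}|\log r|^{-2}\sum_{a,b}|S^{ab}|_B^2.
\]
This is non-increasing in $B$, and $\int F(B)\det B\le C_N$ on $\cB_N$ by
\eqref{null} and Lemma~\ref{bianchi}. Start from $B_1=\Id$. Given
$B_j\in\cB_j$, solve
\[
\det(\Id+D^2\varphi_j)=c_jF(B_j)\det B_j,
\]
where the normalizing constant satisfies $c_j\ge1/C_j$. Set
$B_{j+1}=B_j+\Id+D^2\varphi_j$. Then $B_{j+1}\in\cB_{j+1}$, $B_{j+1}\ge B_j$
and $\det B_{j+1}\ge c_jF(B_j)\det B_j$.

At a point where $F(B_N)>K^\varepsilon$ we have $F(B_j)>K^\varepsilon$ for all
$j\le N$, and therefore $\det B_N\gtrsim K^{(N-1)\varepsilon}$. Since
$\int\det B_N=N^n$, it suffices to take $(N-1)\varepsilon\ge m$.
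\end{proof}

\begin{proof}[Proof of Proposition~\ref{wedge} for $\sec$ and $\Rm$, $k\ge2$]
The exceptional set in Lemma~\ref{dominate} contributes $O(1)$ to $\int[S]$. At
any other point use a Euclidean orthonormal eigenbasis of $B$. Write the
eigenvalues as $K^{w_i}$, with $w_1\ge w_2\ge\dots\ge0$, so that $\det B=K^W$
with $W=\sum w_i$. Then $|S_{xyab}|\lesssim K^{f+\varepsilon}$, where $f$ is
the least of
\begin{equation}
1,\qquad\tfrac12(w_x+w_y+w_a+w_b),\qquad\tfrac34+\tfrac12(w_x+w_y).
\label{f1}
\end{equation}
If $S$ is non-negative as a quadratic form, or if $\{x,y\}$ meets $\{a,b\}$, we
may add to this list
\begin{equation}
\tfrac12+\tfrac12(w_x+w_y).
\label{f2}
\end{equation}
Indeed, in both cases $S$ is non-negative on the span of $e_x\wedge e_y$ and
$e_a\wedge e_b$, so $S_{xyab}^2\le S_{xyxy}S_{abab}$.

A component of a wedge product in $[S]$ is a sum of products
$\prod_{i\le j}S_{x_iy_ia_ib_i}$, $j\le m$, in which the pairs $\{x_i,y_i\}$
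are disjoint. Let $f_i$ be the corresponding exponents and
$v_i=w_{x_i}+w_{y_i}$, so that $\sum v_i\le W$. We claim that
\begin{equation}
\textstyle\sum_if_i\le W+e_+-1.
\label{count}
\end{equation}

In the case $\Rm$, use $f_1\le\frac12(v_1+W)$ from \eqref{f1}, and \eqref{f2}
for the other factors. The sum is at most $W+\frac12(m-1)=W+k-1$.

In the case $\sec$ we have $e_+-1=1+\frac34(m-3)$. Any two factors satisfy
$f_i+f_{i'}\le1+\frac12W$. To see this, note that if one of them has four
distinct indices its exponent is at most $\frac12W$, while otherwise \eqref{f2}
applies to both. This settles $j\le2$. For $j\ge3$, number the factors so that
the pairs $\{x_i,y_i\}$ with $i\ge3$ avoid the indices $1$ and $2$. By
\eqref{f1},
\[
f_3\le\tfrac12(w_1+w_2+v_3),\qquad f_i\le\tfrac34+\tfrac12v_i\quad(i>3).
\]
So $f_3+\dots+f_j\le\frac12W+\frac34(j-3)$, and \eqref{count} follows.

Thus $[S]\lesssim K^{e_+-1+m\varepsilon}\det B$ off the exceptional set. Now
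integrate, using \eqref{null}.
\end{proof}

\section{Critical exponents: Proof of Theorem~\ref{T2}}\label{PT2}

Part (b) is Proposition~\ref{flex} when $e_->1$. The remaining cases have $n=3$
and $s<1$, and they follow from Proposition~\ref{crease}.

For (a) we may assume $s<2$. By \eqref{step} and Proposition~\ref{wedge},
\[
|\eta(g_r)-\eta(g_{r/2})|\lesssim rK^{e_++\varepsilon}=r^{\beta},\qquad
\beta=1-(2-s)(e_++\varepsilon).
\]
The hypothesis on $s$ makes $\beta>0$ for small $\varepsilon$. Since $g$ is
smooth, $\eta(g_r)\to\eta(g)$, and summing over dyadic scales gives
$|\eta(g)-\eta(g_r)|\lesssim r^\beta$. Applying \eqref{T} directly to $g_r$ and
$g'_r$, we obtain
\[
|\eta(g)-\eta(g')|\lesssim r^\beta+r^{-2k}\|g-g'\|_{C^0}
\]
for all small $r$. Take $r$ to be a small multiple of
$\|g-g'\|_{C^0}^{1/(\beta+2k)}$.

\section{Harmonic charts in dimension three}\label{Harm}

Suppose that $n=3$ and that \eqref{AC} holds. Put $\varrho=\Ric+2g\ge0$ and
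$f=1+\tr\varrho$, so that $|R|\le Cf$. By \cite{AC}, for each $\varepsilon>0$
there are $r_0\le1/4$ and $C_\varepsilon$ such that every point is the centre
of a harmonic chart onto the ball $|x|\le r_0$ in which
\begin{equation}
|g_{ij}-\delta_{ij}|\le\varepsilon,\qquad\|\partial g\|_{L^6}\le C_\varepsilon.
\label{chart}
\end{equation}
The curvature is controlled only in $L^1$, so to use \eqref{T} we need a
pointwise bound on the connection.

\begin{lemma}\label{lip}
For a suitable universal $\varepsilon$, $|\partial g|$ is bounded on
$|x|\le r_0/2$ by a universal constant.
\end{lemma}

\begin{proof}
Let $x_0$ maximize $(r_0-|x|)|\partial g|$, and put $L=|\partial g|(x_0)$ and
$\rho=\varepsilon/L$. If $8\rho\ge r_0-|x_0|$ the maximum is at most
$8\varepsilon$ and we are done. Otherwise move the origin to $x_0$. Then
$|\partial g|\le2L$ on the ball $B_{4\rho}$, and it suffices to bound $L$.
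Constants $C$ will be independent of $\varepsilon$.

Geodesics of length $1$ minimize. By the second variation formula, the integral
of $\varrho(\dot\gamma,\dot\gamma)$ over the middle half of such a geodesic is
at most $C$. Let $d$ be the distance from $x_0$. Integrating in polar
coordinates and using Bishop's inequality,
\begin{equation}
\int_{d\le1/2}\varrho(\nabla d,\nabla d)\,d^{-2}\le C.
\label{xray}
\end{equation}
Along a minimizing geodesic from $0$ to $x\in B_{2\rho}$ the velocity varies by
$O(L\rho)=O(\varepsilon)$, so $\nabla d=x/|x|+O(\varepsilon)$ there.

By \eqref{lin} the scalar curvature density has the form
$\partial_iY^i+O(|\partial g|^2)$ with $Y=O(|\partial g|)$. Testing against a
cut-off, and using $|\partial g|\le2\varepsilon/\rho$ and \eqref{chart},
\begin{equation}
\rho^{-2}\int_{B_{2\rho}}f\le C\rho+C\rho^{-3}\int_{B_{4\rho}}|\partial g|
\le C_\varepsilon\rho^{-1/2}.
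\label{mass}
\end{equation}

The Einstein tensor $G=\Ric-\frac12\scal\,g$ is divergence free. So
$\int\langle G,\nabla X\rangle=0$ for the $W^{1,1}$ vector field
$X=\psi\,x/|x|^2$, where $\psi$ is a standard cut-off equal to $1$ on $B_\rho$
and supported in $B_{2\rho}$. With $\nu=x/|x|$ we have
$\nabla X=\psi|x|^{-2}(\Id-2\nu\otimes\nu+O(\varepsilon))+O(\rho^{-2})$, and
therefore
\[
\langle G,\nabla X\rangle=\psi|x|^{-2}\big(\tfrac12f
-2\varrho(\nabla d,\nabla d)+O(1+\varepsilon f)\big)+O(\rho^{-2}f).
\]
For small $\varepsilon$, \eqref{xray} and \eqref{mass} now give
$\int_{B_\rho}f|x|^{-2}\le C_\varepsilon\rho^{-1/2}$.

In harmonic coordinates $|\Delta_gg_{ij}|\le C(f+L^2)$ on $B_\rho$. Write
$g_{ij}$ there as a harmonic function plus a Green potential. By \eqref{chart}
and the maximum principle the first has oscillation at most
$C_\varepsilon\rho^{1/2}$, so its gradient at $0$ is at most
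$C_\varepsilon\rho^{-1/2}$. Rescaled to the unit ball, the coefficients of
$\Delta_g$ are uniformly elliptic and uniformly Lipschitz. For such operators
the gradient of the Dirichlet Green function is bounded by $C|x-x'|^{-2}$
\cite{GW}. Hence
\[
L\le C_\varepsilon\rho^{-1/2}+C\int_{B_\rho}(f+L^2)|x|^{-2}
\le C_\varepsilon L^{1/2}+C\varepsilon L.
\]
This bounds $L$ once $C\varepsilon\le1/2$.
\end{proof}

\section{Volume estimate: Proof of Theorem~\ref{T1}}\label{PT1}

We begin with (a). Choose charts as in Lemma~\ref{lip}, centred at the points
of a maximal $(r_0/16)$-separated set, and let $U_i(t)$ be the ball
$|x|<tr_0$ in the $i$th chart. The sets $U_i(1/8)$ cover $M$ and their number
is at most $C\Vol(M,g)$. By volume comparison the charts can be divided into a
bounded number, $N$, of classes, each consisting of disjoint charts. The
Christoffel symbols are bounded on each $U_i(1/2)$, so the transition maps
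between these sets are bounded in $C^2$.

Let $\chi$ be a cut-off equal to $1$ on $U_i(1/4)$ and supported in $U_i(1/3)$,
and fix a small $\mu>0$. Starting from $g^0=g$, define $g^j$ by replacing
$g^{j-1}$, in each chart of the $j$th class, with
\[
(1-\chi)g^{j-1}+\chi\,(g^{j-1}*\phi_\mu).
\]
All the $g^j$ are uniformly Lipschitz on the sets $U_i(1/2)$ and differ from
$g$ by $O(\mu)$. The curvature of $g^j$ is bounded where $\chi=1$. By
\eqref{lin} it is also bounded at any point whose $2\mu$-neighbourhood carries
a bound for the curvature of $g^{j-1}$. If $N\mu$ is small compared with $r_0$,
it follows that $g'=g^N$ has uniformly bounded curvature on $M$. Its
Christoffel symbols are bounded, so it has no short geodesic loops, and its
injectivity radius is bounded below. After a fixed rescaling, the theorem of
Cheeger and Gromov gives $|\eta(g')|\le C\Vol(M,g)$.

In \eqref{T} for the pair $g$, $g'$ the form $a$ is bounded, so $|T|\le Cf$. As
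in \eqref{mass}, the integral of $f$ over each $U_i(1/8)$ is bounded. Hence
$|\eta(g)-\eta(g')|\le C\Vol(M,g)$, which proves (a).

For (b) we use the metrics $g$ of Proposition~\ref{flex}, with $q=1$. In the
cases considered $e_-\ge3$, so we may take $1/e_-<\theta<1/2$; then
$K\sqrt r\to0$. Choose the chart by starting from normal coordinates and
replacing $y$ with $y+|x|^2$. If $U$ is small, the $g_0$-Hessian of $y$ is
positive definite on its closure. Since $g\to g_0$ in $C^1$, there is $c_0>0$
such that $\ddot y\ge c_0$ along all unit speed $g$-geodesics in $U$.

By \eqref{phi} and \eqref{Rg}, the curvature of $g$ is $O(K)$ on the part of
the support of $\chi$ where $y\in Z=p\mathbb Z+[-r,2r]$, and is bounded
elsewhere. Fix $l_0$ so that geodesics of length $l_0$ which meet this support
stay in $U$. Such a geodesic consists of at most two arcs on which $y$ is
monotone. On each arc $\dot y^2\ge2c_0(y-y_0)$, where $y_0$ is the minimum of
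$y$ on the arc. The time during which $y\in Z$ is therefore at most
\[
C\int_{Z\cap[y_0,y_0+C]}\frac{dy}{\sqrt{y-y_0}}
\le C\sqrt r+C\sum_{1\le j\le C/p}\frac r{\sqrt{jp}}
\le C\Big(\sqrt r+\frac rp\Big).
\]
As $Kr/p=\delta/2$, there is a constant $A$, independent of $r$ and $c$, such
that $\int|R(g)|\le A$ along every geodesic of length $l_0$.

Let $l=\min(l_0,1/(4A))$ and let $J$ be a non-zero Jacobi field with $J(0)=0$.
In a parallel frame, $|J'-J'(0)|\le Al\sup|J'|$ on $[0,l]$. Hence
$|J'-J'(0)|\le|J'(0)|/3$, and $J$ has no further zero there. So the conjugate
radius of $g$ is at least $l$. The Christoffel symbols of $g$ are bounded in a
fixed atlas, so the lengths of geodesic loops are also bounded below. By
Klingenberg's lemma $\inj(g)\ge i_0$, with $i_0$ independent of $r$ and $c$.
This proves (b).

\end{document}
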